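# Complete Proof Systems for Regular Expressions with Infinite Sums and Data Modulo Bisimilarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milner (1984) proposed a proof system for bisimilarity of regular expressions whose fixed-point rule solves one equation in one unknown. Grabmayer and Fokkink (2020) proved its 1-free version complete, and Grabmayer (2022) the full system. Both results concern finite process graphs.

We show that the same rule suffices for infinite-state, infinitely branching processes. Both systems remain complete when sums over arbitrary index sets are admitted. For 1-free expressions with sums over the data of an arbitrary first-order structure, finite derivations suffice relative to the theory of the data, and bisimilarity is decidable whenever that theory is. With the constant 1, this finitary completeness fails already for Presburger arithmetic. It holds over every structure that defines its greatest fixed points, and these are exactly the structures in which bisimilarity is first-order definable.

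## 1 Introduction

Kleene's regular expressions [14] were axiomatized under the language semantics by Salomaa [19], using a rule that solves one linear equation. Milner [16] read the same expressions as processes, called them star expressions, and compared them by bisimilarity. He adapted Salomaa's system to this reading and asked whether the result is complete. Sewell [21] showed that no finite set of equations can replace the rule. The difficulty in Milner's question is that a system of several linear equations need not have a solution in star expressions.

Positive answers came first for fragments: the binary star without 0 and 1 [2, 6], and the perpetual loop [5]. Grabmayer and Fokkink [8] proved completeness of BBP, the version of Milner's system with 0 and the binary star but without 1. They showed that a loop structure on finite graphs survives the bisimulation collapse. Their theorem has been reproved in several ways [12, 20, 22] and carried over to other finitary forms of branching [13]. Grabmayer [7] then answered Milner's question in full.

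Process specifications, however, commonly sum over data. Over an infinite domain, even the one-place buffer $(\sum_x r(x)\cdot s(x))^{\circledast}0$ has infinitely many states and infinite branching. For such sums without recursion, Groote and Luttik [9, 15] expressed bisimilarity by first-order formulas and obtained completeness under assumptions on the data. Hennessy and Lin [10] and Rathke [18] treat value passing with recursion. Their rules apply to parameterized recursive definitions, which star expressions lack.

In this paper we extend the completeness theorems of [8] and [7] to infinite choice.

1. **Arbitrary sums** (Theorem 8.1). With the evident laws for infinite sums, BBP and Milner's system are complete for sums of any cardinality. The theorems of [8] and [7] are the case of finite sums, and our proof uses neither.
2. **Data, without 1** (Theorem 8.2). Over *every* first-order structure, a finitary extension of BBP is complete relative to the theory of that structure. Bisimilarity is decidable whenever this theory is, for instance over Presburger arithmetic and the ordered field of reals.
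3. **Data, with 1** (Theorem 8.3). The same statement for all star expressions is false, and no effective proof system can repair it. Completeness does hold whenever greatest fixed points are definable in the structure.

An infinite graph cannot be collapsed by finitely many mergers of vertices, so we argue by induction on star height. Call a loop *tight* if its body cannot exhibit the whole behaviour of the loop without returning to it. We prune the body of a tight loop so that the induction hypothesis solves its equations. We then reduce every loop to one or two tight loops. For data, a bound on the depth at which 1-free expressions can first differ makes bisimilarity definable. A compactness argument then turns infinitary derivations into finite ones.

The plan of solving the collapse and pulling the solution back is from [8]. Minimizing loop bodies goes back to [5]. The case of two loops is inspired by Grabmayer's twin-crystals [7], and by his use of unique solutions to identify their two halves. Equations under data hypotheses follow [10], and completeness relative to an expressive structure follows Cook [4]. The depth bound adapts the class-merging idea of Hopcroft and Karp [11].

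Routine verifications are in the appendix.

## 2 Preliminaries

We define star expressions with infinite sums, their finite counterparts with data, and proof systems for both. Fix a set of actions and a regular infinite cardinal $\kappa$.

**Definition 2.1.** *Star expressions* are the well-founded terms generated by
$$e ::= 0 \mid 1 \mid a \mid e+e \mid e\cdot e \mid e^{\circledast}e \mid \textstyle\sum_{i\in I}e_i \qquad (|I|<\kappa).$$
In inductions, $0$ and $e+f$ count as sums with zero and two summands. The *star height* is the ordinal given by
$$\mathrm{ht}(1)=\mathrm{ht}(a)=0,\qquad \mathrm{ht}(\textstyle\sum_i e_i)=\sup_i\mathrm{ht}(e_i),$$
$$\mathrm{ht}(e\cdot f)=\max(\mathrm{ht}(e),\mathrm{ht}(f)),\qquad \mathrm{ht}(e^{\circledast}f)=\max(\mathrm{ht}(e)+1,\mathrm{ht}(f)).$$
Juxtaposition $ef$ means $e$ if $f=1$, means $f$ if $e=1$, and means $e\cdot f$ otherwise.

**Definition 2.2.** *Termination* $e{\downarrow}$ and *transitions* are defined recursively.

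- The expression $1$ terminates, and $a\xrightarrow{a}1$.
- A sum has the transitions of its summands. It terminates if some summand does.
- If $e\xrightarrow{a}u$, then $e\cdot f\xrightarrow{a}uf$. If $e{\downarrow}$, then $e\cdot f$ also has the transitions of $f$. It terminates if both factors do.
- Let $h=e^{\circledast}f$. If $e\xrightarrow{a}u$, then $h\xrightarrow{a}uh$. Also $h$ has the transitions of $f$, and terminates if $f$ does.

A *derivative* of $e$ is an expression reachable from it by one or more transitions. A *step* of $e$ is a pair $(a,u)$ such that $v\xrightarrow{a}u$, where $v$ is $e$ or a derivative of $e$. We call $e$ *normed* if it or one of its derivatives terminates.

A *bisimulation* relates only expressions that agree on termination and can match each other's transitions with related targets. *Bisimilarity* $\sim$ is the largest bisimulation.

The *move* $\langle a,u\rangle$ is the pair of $a$ and the $\sim$-class of $u$. Let $[e]$ consist of the moves $\langle a,u\rangle$ with $e\xrightarrow{a}u$, together with a symbol $\surd$ if $e{\downarrow}$. Then
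$$e\sim f\iff[e]=[f].\tag{2.1}$$
The moves that $e$ can ever make in front of a continuation $k$ form the set
$$B(e,k)=\{\langle a,uk\rangle : (a,u)\text{ is a step of }e\}.$$
If $u$ is $e$ or a derivative of $e$, then
$$[uk]\subseteq B(e,k)\ \text{ if }u\not\downarrow,\qquad [k]\subseteq[uk]\subseteq B(e,k)\cup[k]\ \text{ if }u{\downarrow}.\tag{2.2}$$

We use three sums of products $au$:

- $e^\flat$ ranges over the transitions $e\xrightarrow{a}u$.
- $\hat e$ ranges over the steps $(a,u)$ of $e$. Thus $[\hat ek]=B(e,k)$.
- The *selection* $e{\restriction}_kX$ ranges over the transitions $e\xrightarrow{a}u$ with $\langle a,uk\rangle\in X$. We omit the subscript when $k=1$, and write $X^c$ for the complement of $X$.

None of these terminates. Grouping and repetition of their summands are immaterial.

**Definition 2.3.** Write $e\le f$ for $e+f=f$. The system $\mathsf{BBP}_\infty$, for expressions without 1, consists of equational logic, the axioms of BBP,
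$$\begin{array}{lll}
e+f=f+e, & (e+f)+g=e+(f+g), & e+e=e,\\
e+0=e, & (e+f)\cdot g=e\cdot g+f\cdot g, & 0\cdot e=0,\\
(e\cdot f)\cdot g=e\cdot(f\cdot g),
\end{array}$$
$$\text{(BKS1)}\ \ e\cdot(e^{\circledast}f)+f=e^{\circledast}f,\qquad \text{(BKS2)}\ \ (e^{\circledast}f)\cdot g=e^{\circledast}(f\cdot g),$$
and the following laws.

- (RSP) From $e=f\cdot e+g$ infer $e=f^{\circledast}g$.
- (S1) $e_j\le\sum_ie_i$ for each index $j$.
- (S2) From $e_i\le f$ for all $i$ infer $\sum_ie_i\le f$.
- (S3) $(\sum_ie_i)\cdot f=\sum_i(e_i\cdot f)$.

The system $\mathsf{Mil}_\infty$, for all expressions, restricts RSP to $f\not\downarrow$ and adds
$$1\cdot e=e,\qquad e\cdot1=e,\qquad (1+e)^{\circledast}f=e^{\circledast}f.$$

For $\kappa=\omega$, read finite sums as iterated binary sums. Then $\mathsf{BBP}_\infty$ is BBP. Reading also $e^{\circledast}f$ as $e^*\cdot f$ turns derivations of $\mathsf{Mil}_\infty$ into derivations of Milner's system.

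We treat both systems at once and write $\equiv$ for provable equality. In the 1-free reading, the bare symbol $1$ remains as the target of final transitions. It is related only to itself, juxtaposition omits it, and $1$ plus an empty sum means $1$. No other use of $1$ will occur in that reading.

An expression is *proper* if $e\not\downarrow$ for each of its subexpressions $e^{\circledast}f$.

**Lemma 2.4.**

- (a) Bisimilarity is a congruence that satisfies the axioms and is closed under the rules. Hence $e\equiv f$ implies $e\sim f$.
- (b) Every $e$ has fewer than $\kappa$ steps. Its derivatives have height at most $\mathrm{ht}(e)$, and are proper if $e$ is.
- (c) In the provable order, $e$ is the least upper bound of the products $au$ with $e\xrightarrow{a}u$, together with $1$ if $e{\downarrow}$.
- (d) If $e$ is not normed, then $ek\equiv e$.
- (e) Every expression is provably equal to a proper one.

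By (a) and (2.1), $B(e,k)$ depends only on the $\sim$-classes of $e$ and $k$. By (e), we may and do take all expressions in Sections 3–5 to be proper.

**Definition 2.5.** Let $\mathfrak D$ be a first-order structure, and take infinitely many action names of each arity. *Data expressions* are the finite terms
$$e ::= 0\mid1\mid a(\bar t)\mid e+e\mid e\cdot e\mid e^{\circledast}e\mid\textstyle\sum_{\bar x:\varphi}e,$$
where $\bar t$ are terms and $\varphi$ is a first-order formula. The sum binds the tuple $\bar x$. If $\bar x$ is empty, it is a guard. We omit $\varphi$ when it is $\top$.

A valuation $\nu$ in $\mathfrak D$ gives a star expression $e[\nu]$, for $\kappa>|\mathfrak D|$. It is obtained by evaluating terms and letting each sum range over the tuples that satisfy its formula. A *sequent* $\varphi\vdash e=f$ is *valid* if $e[\nu]\sim f[\nu]$ for every $\nu$ that satisfies $\varphi$.

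**Definition 2.6.** The systems $\mathsf{BBP}(\mathfrak D)$ and $\mathsf{Mil}(\mathfrak D)$ derive sequents. They contain equational logic for $+$, $\cdot$ and $\circledast$, and the respective laws of Definition 2.3 other than S1–S3. These are used under an arbitrary hypothesis, the same in premises and conclusion. For RSP in $\mathsf{Mil}(\mathfrak D)$, the hypothesis must imply $\neg\tau_f$ in $\mathfrak D$, with $\tau_f$ as in Lemma 2.7. The further laws are:

- (D1) $\varphi[\bar t/\bar x]\vdash e[\bar t/\bar x]\le\sum_{\bar x:\varphi}e$.
- (D2) From $\psi\wedge\varphi\vdash e\le f$ infer $\psi\vdash\sum_{\bar x:\varphi}e\le f$, if $\bar x$ is not free in $\psi,f$.
- (D3) $\top\vdash(\sum_{\bar x:\varphi}e)\cdot f=\sum_{\bar x:\varphi}(e\cdot f)$, if $\bar x$ is not free in $f$.
- (D4) $s=t\vdash e[s/x]=e[t/x]$.
- (D5) From $\varphi_i\vdash e=f$ for $i=1,\dots,n$ ($n\ge0$) infer $\varphi\vdash e=f$, if $\varphi\Rightarrow\bigvee_i\varphi_i$ is valid in $\mathfrak D$.
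- (D6) From $\varphi\vdash e=f$ infer $\exists x\,\varphi\vdash e=f$, if $x$ is not free in $e,f$.

Derivations are finite and depend on $\mathfrak D$ only through its first-order theory. Both systems are sound by Lemma 2.4(a).

**Lemma 2.7.** From a data expression $e$ one can compute a formula $\tau_e$ and two finite lists of tuples $(\bar y,\varphi,a(\bar t),u)$, its *symbolic transitions* and *symbolic steps*. In every structure, $\tau_e$ expresses termination, and the transitions, respectively steps, are the instances of $(a(\bar t),u)$ at the values of $\bar y$ that satisfy $\varphi$.

Moreover, $e$ belongs to a finite set of data expressions that is closed under targets of symbolic transitions, up to renaming of variables.

## 3 Tight loops and pruning

Think of $f$ as a loop body that returns to $q$ when it terminates. We would like to conclude $u\sim v$ from $uq\sim vq$ for derivatives $u,v$ of $f$. There are two obstacles. A derivative may imitate $q$ without terminating, and a terminating derivative may repeat moves that $q$ supplies anyway. Tightness excludes the first, and pruning removes the second.

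**Definition 3.1.** We call $f$ *tight for* $q$ if every derivative $u$ of $f$ with $[q]\subseteq[uq]$ terminates.

**Lemma 3.2.** If $[q]\not\subseteq B(f,q)$, then $f$ and each $af$ are tight for $q$.

*Proof.* This is the first inclusion in (2.2). ∎

Fix $q$. A transition $u\xrightarrow{a}u'$ is *$k$-redundant* if $u{\downarrow}$ and $\langle a,u'k\rangle\in[q]$. Write $x\lhd_ku$ if $x$, in the ordinary transition system, is bisimilar to $u$ in the system from which all $k$-redundant transitions have been deleted.

For example, let $f=a\cdot(1+a\cdot(1+a))$ and $q=f^{\circledast}1$. The three derivatives $u$ of $f$ are pairwise non-bisimilar, although $uq\sim q$ for each of them. All their transitions are $q$-redundant, so $1\lhd_qu$ for all three.

Deletion can be carried out on expressions. Put $\pi(1,k)=1$ and $\pi(a,k)=a$. For $e=\sum_ie_i$, let $s=\sum_i\pi(e_i,k)$ and put
$$\pi(e,k)=\begin{cases}s&\text{if }e\not\downarrow,\\ 1+s{\restriction}_k[q]^c&\text{if }e{\downarrow}.\end{cases}$$
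For products, and for $h=e_1{}^{\circledast}e_2$, put
$$\pi(e_1\cdot e_2,k)=\begin{cases}e_1\cdot\pi(e_2,k)&\text{if }e_2\not\downarrow,\\ \pi(e_1,e_2k)\cdot\pi(e_2,k)&\text{if }e_2{\downarrow},\end{cases}$$
$$\pi(h,k)=\begin{cases}e_1{}^{\circledast}\pi(e_2,k)&\text{if }e_2\not\downarrow,\\ \big(\pi(e_1,hk){\restriction}_{hk}[q]^c\big)^{\circledast}\pi(e_2,k)&\text{if }e_2{\downarrow}.\end{cases}$$
By Lemma 2.4(b), $\pi$ preserves properness and does not increase height. In the 1-free reading no transition is redundant, and we simply take $\pi(e,k)=e$.

**Lemma 3.3.** Suppose $[q]\subseteq[k]$. Then (a) $x\lhd_ku$ implies $xk\sim uk$, and (b) $\pi(e,k)\lhd_ke$.

*Proof.* (a) The pairs $(xk,uk)$ with $x\lhd_ku$, together with $\sim$, form a bisimulation. Indeed, $x$ and $u$ agree on termination, so both or neither inherit the behaviour of $k$. The transitions of $x$ match the non-redundant ones of $u$. A redundant transition of $u$ gives a move in $[q]\subseteq[k]\subseteq[xk]$.

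(b) We use induction on $e$, for all $k$ with $[q]\subseteq[k]$. The cases $1$ and $a$ are immediate. Each relation given below is to be joined with $\lhd_k$.

*Sum.* If $e\not\downarrow$, no transition from $e$ or from a summand is redundant, and the induction hypothesis suffices. If $e{\downarrow}$, its non-redundant transitions are the $e_i\xrightarrow{a}u$ with $\langle a,uk\rangle\notin[q]$. These are not redundant in $e_i$ either. The transitions of $s$ correspond to the non-redundant transitions of the $e_i$, and by (a) corresponding transitions give the same move in front of $k$. So the selection keeps the right ones.

*Product.* Let $y=\pi(e_2,k)$. If $e_2\not\downarrow$, no $ue_2$ terminates, and we use the pairs $(uy,ue_2)$ for all $u$. If $e_2{\downarrow}$, then $[q]\subseteq[e_2k]$, and we use the pairs $(xy,ue_2)$ with $x\lhd_{e_2k}u$. A transition of $ue_2$ that stems from $u$ is $k$-redundant exactly if it is $e_2k$-redundant in $u$. One that stems from $e_2$ is $k$-redundant exactly if it is so in $e_2$.

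*Iteration.* Let $h'=\pi(h,k)$. If $e_2\not\downarrow$, use the pairs $(uh',uh)$ for all $u$. If $e_2{\downarrow}$, then $[q]\subseteq[hk]$. Use the pairs $(xh',uh)$ with $x\lhd_{hk}u$, which include $(h',h)$. Transitions that stem from $u$ or from $e_2$ are matched as for products.

Since $e_1\not\downarrow$, all transitions $e_1\xrightarrow{a}u'$ correspond to those of $\pi(e_1,hk)$. The resulting transition to $u'h$ is $k$-redundant exactly if $\langle a,u'(hk)\rangle\in[q]$. By (a), these are the ones that the selection removes. ∎

**Proposition 3.4.** Let $f$ be tight for $q$, and let $g=\pi(\hat f,q)$. Then $g\not\downarrow$ and $\mathrm{ht}(g)\le\mathrm{ht}(f)$, and:

- (i) $[gq]=B(g,q)=B(f,q)$.
- (ii) If $x,y$ are derivatives of $g$ with $xq\sim yq$, then $x\sim y$.

We call $g$ the *pruned body* of $f$ for $q$.

*Proof.* Lemma 3.3 gives $g\lhd_q\hat f$. Hence $g\not\downarrow$ and $[gq]=[\hat fq]=B(f,q)$. For each step $(a,x)$ of $g$ there is a step $(a,u)$ of $f$ with $x\lhd_qu$, and so with $xq\sim uq$. Thus $B(g,q)\subseteq B(f,q)=[gq]\subseteq B(g,q)$.

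For (ii), relate $x$ and $y$ if $x\lhd_qu$, $y\lhd_qv$ and $uq\sim vq$ for some derivatives $u,v$ of $f$. It suffices to show that this symmetric relation is a bisimulation. If $u{\downarrow}$, then $[q]\subseteq[uq]=[vq]$, so $v{\downarrow}$ by tightness. Hence $x,u,v,y$ agree on termination.

Let $x\xrightarrow{a}x'$. It corresponds to a non-redundant $u\xrightarrow{a}u'$, and the move $m=\langle a,u'q\rangle$ lies in $[vq]$. If $v{\downarrow}$, then $u{\downarrow}$ and so $m\notin[q]$. Whether or not $v$ terminates, $m$ therefore comes from a non-redundant transition $v\xrightarrow{a}v'$ with $v'q\sim u'q$. This yields $y\xrightarrow{a}y'$ with $y'\lhd_qv'$. ∎

## 4 The completeness proofs, in outline

**Definition 4.1.** An expression $e$ is *settled* if, whenever $u$ is $e$ or a derivative of $e$, every expression bisimilar to $u$ is provably equal to $u$. We write $H(\alpha)$ for the statement that all expressions of height less than $\alpha$ are settled.

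**Lemma 4.2.** Being settled is invariant under $\sim$ and is inherited by derivatives. If the targets of all transitions of $e$ are settled, then so is $e$.

*Proof.* The first sentence follows from (2.1). For the second, let $v\sim e$. Matching transitions of $v$ and $e$ have provably equal targets, so $v\equiv e$ by Lemma 2.4(c). ∎

Completeness of the infinitary systems says that $H(\alpha)$ holds for all $\alpha$. The induction step rests on three results.

- **(U)** A provable solution of a closed set of moves settles all expressions over that set (Proposition 5.3).
- **(E)** Under $H(\alpha)$, a provable solution can be extracted from one tight loop, or from two tight loops that exit into each other (Propositions 5.5 and 5.6).
- **(R)** Every remaining loop reduces to these cases (Proposition 5.7).

For data we need two more.

- **(D)** Bisimilarity of 1-free data expressions is first-order definable (Proposition 6.3).
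- **(F)** If bisimilarity is definable, then finite derivations suffice (Proposition 7.1).

## 5 Provable solutions, and their extraction from loops

### Uniqueness

We represent a candidate solution by a single sum, from which the value of each state is selected.

**Definition 5.1.** Let $V\not\downarrow$. Put $V(e)=V{\restriction}[e]$ if $e\not\downarrow$, and $V(e)=1+V{\restriction}[e]$ otherwise.

- $V$ *solves* the move $\langle a,k\rangle$ if $V(ak)\equiv a\,V(k)$.
- A set $S$ of moves is *closed* if $\langle a,u\rangle\in S$ implies $[u]\subseteq S\cup\{\surd\}$. We call $V$ a *provable solution* of $S$ if it solves every move in $S$.
- $V$ is a *table* if $V\xrightarrow{a}u$, $V\xrightarrow{a}v$ and $u\sim v$ imply $u\equiv v$.
- $V$ *lists* a non-terminating $e$ if for each $e\xrightarrow{a}u$ there is $V\xrightarrow{a}v$ with $u\equiv v$.

Lemma 2.4(c) and (2.1) give $V(1)\equiv1$ and the following facts.

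- (V1) If $[e]=\bigcup_i[e_i]$, then $V(e)$ is the least upper bound of the $V(e_i)$. In particular, $e\sim f$ implies $V(e)\equiv V(f)$.
- (V2) If $[e]\subseteq[V]\cup\{\surd\}$, then $V(e)\sim e$.
- (V3) If a table $V$ lists $e$, then $V(e)\equiv e$.

We need uniqueness of solutions also when some moves have prescribed values. Let $U$ be an expression that is not normed. The following operation inserts its values into an expression:
$$\gamma(a,k)=\begin{cases}U(ak)&\text{if }\langle a,k\rangle\in[U],\\ a&\text{otherwise,}\end{cases}\qquad\gamma(1,k)=1,\qquad\gamma(\textstyle\sum_ie_i,k)=\sum_i\gamma(e_i,k),$$
$$\gamma(e_1\cdot e_2,k)=\gamma(e_1,e_2k)\cdot\gamma(e_2,k),\qquad\gamma(h,k)=\gamma(e_1,hk)^{\circledast}\gamma(e_2,k)\quad(h=e_1{}^{\circledast}e_2).$$
It only replaces some actions by expressions that are not normed. Hence $\gamma(e,k)$ terminates exactly if $e$ does, and it is not normed if $e$ is not.

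**Lemma 5.2.** Suppose $V(au)\equiv U(au)$ for all $\langle a,u\rangle\in[U]$. If $V$ solves every move in $B(e,k)\setminus[U]$, then
$$V(ek)\equiv\gamma(e,k)\,V(k).$$

*Proof.* We use induction on $e$, for all $k$. The case $1$ is trivial.

*Action.* If $\langle a,k\rangle\notin[U]$, the claim says that $V$ solves this move. Otherwise $V(ak)\equiv U(ak)\equiv U(ak)\,V(k)$ by Lemma 2.4(d).

*Sum.* We have $B(e_i,k)\subseteq B(e,k)$ and $[ek]=\bigcup_i[e_ik]$. Apply (V1), the induction hypothesis and distributivity.

*Product.* Since $B(e_1,e_2k)\subseteq B(e,k)$, we get $V(ek)\equiv\gamma(e_1,e_2k)\,V(e_2k)$. If $e_1$ is normed, then $B(e_2,k)\subseteq B(e,k)$, and the induction hypothesis applies to $V(e_2k)$. Otherwise Lemma 2.4(d) lets us replace this factor by any other.

*Iteration.* For $h=e_1{}^{\circledast}e_2$, both $B(e_1,hk)$ and $B(e_2,k)$ lie in $B(h,k)$, and $hk\sim e_1(hk)+e_2k$. By (V1) and the induction hypothesis,
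$$V(hk)\equiv\gamma(e_1,hk)\,V(hk)+\gamma(e_2,k)\,V(k).$$
As $h$ is proper, RSP applies. Then BKS2 gives the claim. ∎

**Proposition 5.3.** If a closed set $S$ has a provable solution, then every $e$ with $[e]\subseteq S\cup\{\surd\}$ is settled.

*Proof.* Let $V$ be the solution. For such $e$ we have $B(e,1)\subseteq S$. Lemma 5.2 with $U=0$ and $k=1$ gives $e\equiv V(e)$. The condition on $e$ passes to derivatives and to bisimilar expressions, so (V1) finishes the proof. ∎

### Extraction

**Lemma 5.4.** Assume $H(\alpha)$. Let $f$ be tight for $q$, with $\mathrm{ht}(f)<\alpha$ and pruned body $g$, and let $w\sim q$. Then $gw$ is a table with $[gw]=B(f,q)$. Every table $V$ that lists $gw$ and satisfies $V(q)\equiv w$ solves all moves in $B(f,q)$.

*Proof.* By Proposition 3.4(ii) and $H(\alpha)$, derivatives $x,y$ of $g$ with $xw\sim yw$ satisfy $x\equiv y$. So $gw$ is a table. Proposition 3.4(i) gives its set of moves. It also shows that for every step $(b,y)$ of $g$ there is a transition $g\xrightarrow{b}y'$ with $y'q\sim yq$, and hence with $y'\equiv y$.

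Let $g\xrightarrow{a}x$. By the last observation $V$ lists $x^\flat w$. If $x\not\downarrow$, then $V(xw)\equiv x^\flat w\equiv xw$. If $x{\downarrow}$, then by (V1) and (V3),
$$V(xw)\equiv V(x^\flat w)+V(q)\equiv x^\flat w+w\equiv xw.$$
Since $V$ also lists $a(xw)$, we get $V(a(xw))\equiv a(xw)\equiv a\,V(xw)$. ∎

**Proposition 5.5 (one loop).** Assume $H(\alpha)$. Let $f$ be tight for $q$, with $\mathrm{ht}(f)<\alpha$. Let $k$ be settled, with $[k]\subseteq[q]\subseteq B(f,q)\cup[k]$, and with $k\neq1$ in the 1-free reading. Then $q$ is settled.

*Proof.* Let $g$ be the pruned body and let $l=g{\restriction}_q[q]$. Then $[lq]=B(f,q)\cap[q]$, so $q\sim lq+k$. By soundness of RSP, $w=l^{\circledast}k$ is bisimilar to $q$.

Put $V=gw+\hat k$. The set $[V]=B(f,q)\cup B(k,1)$ is closed by (2.2), and $[q]\subseteq[V]\cup\{\surd\}$. Since $gw$ is a table and the derivatives of $k$ are settled, $V$ is a table.

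If $u$ is $k$ or a derivative of $k$, then $V(u)\sim u$ by (V2), so $V(u)\equiv u$. With (V3), this shows that $V$ solves the moves in $B(k,1)$. As $V$ lists $lw$, it also gives
$$V(q)\equiv V(lw)+V(k)\equiv lw+k\equiv w.$$
By Lemma 5.4, $V$ solves the remaining moves. Apply Proposition 5.3. ∎

**Proposition 5.6 (two loops).** Assume $H(\alpha)$. For $i=1,2$, let $f_i$ be tight for $q_i$, with $\mathrm{ht}(f_i)<\alpha$, and let $B_i=B(f_i,q_i)$. If $[q_1]\cup[q_2]\subseteq B_1\cup B_2$, then $q_1$ and $q_2$ are settled.

*Proof.* Let $S=B_1\cup B_2$. By (2.2), $\langle a,u\rangle\in S$ implies $[u]\subseteq S$. Throughout, $\{i,j\}=\{1,2\}$.

We first solve for the two loop heads. With the pruned bodies $g_1,g_2$, put
$$l_i=g_i{\restriction}_{q_i}[q_i],\qquad x_i=g_j{\restriction}_{q_j}([q_i]\setminus B_i),\qquad y_i=l_i{}^{\circledast}x_i.$$
Then $q_i\sim l_iq_i+x_iq_j$, and hence $q_i\sim y_iq_j$. Define
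$$w_1=(y_1y_2)^{\circledast}0,\qquad w_2=y_2w_1.$$
Neither is normed, and soundness of RSP gives $w_i\sim q_i$. By BKS1 we have $w_i\equiv y_iw_j$. With BKS2 and BKS1, this gives
$$w_i\equiv l_iw_i+x_iw_j.\tag{5.1}$$

A move in $B_1\cap B_2$ now has two candidate values, one from each loop. We form a table for each preference:
$$U_i=(g_iw_i){\restriction}(B_i\setminus B_j),\qquad V_i=g_iw_i+U_j,\qquad U=U_1+U_2.$$
Each $V_i$ is a table, because its two summands are tables with disjoint sets of moves. It lists $l_iw_i$ and $x_iw_j$, so $V_i(q_i)\equiv w_i$ by (5.1). By Lemma 5.4, $V_i$ solves all moves in $B_i$.

The expression $U$ is not normed. For each move in $[U]$, the expressions $V_1$, $V_2$ and $U$ have the same transitions with that move. Both tables solve the moves in $S\setminus[U]=B_1\cap B_2$. Lemma 5.2 therefore gives
$$V_1(e)\equiv\gamma(e,1)\equiv V_2(e)\qquad\text{whenever }[e]\subseteq S.$$
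So $V_1$ solves the moves in $B_2$ as well. Apply Proposition 5.3. ∎

### Reduction to tight loops

A loop can fail to be tight only if all moves of its head occur in its body. We then look for a smallest final part of the body in which they all occur.

**Proposition 5.7.** Assume $H(\alpha)$. If $\mathrm{ht}(f)<\alpha$ and $[q]\subseteq B(f,q)$, then $q$ is settled.

*Proof.* If $[q]$ is empty, use Lemma 4.2. Otherwise the proposition is the case $e=f$, $r=1$ of the following claim.

*Claim.* If $e$ and $r$ have height less than $\alpha$, and $[q]\subseteq B(er,q)$ but $[q]\not\subseteq B(r,q)$, then $q$ is settled.

We use induction on $e$, for all $r$. The case $e=1$ cannot occur.

*Action.* By Lemma 3.2, $ar$ is tight for $q$. Apply Proposition 5.5 with $k=0$.

*Sum.* If $[q]\subseteq B(e_ir,q)$ for some $i$, use the induction hypothesis. Otherwise every $e_ir$ is tight for $q$. Each derivative of $er$ is a derivative of some $e_ir$, so $er$ is tight too. Apply Proposition 5.5 with $k=0$.

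*Product.* Let $e=e_1\cdot e_2$. If $[q]\subseteq B(e_2r,q)$, use the induction hypothesis for $e_2$ and $r$. Otherwise use it for $e_1$ and $e_2r$.

*Iteration.* Let $e=e_1{}^{\circledast}e_2$. Put
$$p=(er)q,\qquad B_1=B(e_1,p),\qquad B_2=B(e_2r,q).$$
If $[q]\subseteq B_2$, use the induction hypothesis for $e_2$. So assume not. Then $e_2r$ is tight for $q$.

Every step of $er$ stems from $e_1$ or from $e_2r$, so $[q]\subseteq B(er,q)\subseteq B_1\cup B_2$. Since $p\sim e_1p+(e_2r)q$ and $e_1\not\downarrow$, (2.2) gives $[p]\subseteq B_1\cup B_2\cup[q]=B_1\cup B_2$.

If $[p]\not\subseteq B_1$, then $e_1$ is tight for $p$, and Proposition 5.6 applies.

If $[p]\subseteq B_1$, let $l=\hat e_1{\restriction}_p[p]$. Then $p\sim lp$, so $p\sim l^{\circledast}0$. This expression has height at most $\mathrm{ht}(e_1)+1\le\mathrm{ht}(e)<\alpha$, so $p$ is settled. As $[q]\subseteq B(er,q)\subseteq B(p,1)$, each transition of $q$ leads to an expression bisimilar to a derivative of $p$. Hence $q$ is settled by Lemma 4.2. ∎

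**Proposition 5.8.** Every expression is settled.

*Proof.* We prove $H(\alpha)$ by transfinite induction. Zero and limit stages are immediate. Assume $H(\alpha)$. We show by induction on $e$ that $ek$ is settled whenever $\mathrm{ht}(e)\le\alpha$ and $k$ is settled. Since $1$ is settled by Lemma 4.2, this gives $H(\alpha+1)$.

The case $1$ is trivial. Actions and sums are covered by Lemma 4.2. For products, use $(e_1\cdot e_2)k\sim e_1(e_2k)$ and the induction hypothesis twice.

Let $e=f^{\circledast}e_2$ and $q=ek$. Then $\mathrm{ht}(f)<\alpha$, and $e_2k$ is settled by the induction hypothesis. From $q\sim fq+e_2k$ we get
$$[e_2k]\subseteq[q]\subseteq B(f,q)\cup[e_2k].$$
If $[q]\subseteq B(f,q)$, apply Proposition 5.7. Otherwise $f$ is tight for $q$, and Proposition 5.5 applies. ∎

## 6 Definability of bisimilarity

Bisimilarity is *definable in* $\mathfrak D$, for a class of data expressions, if for all $e,f$ in the class some formula $\beta_{e,f}$ holds under exactly those $\nu$ with $e[\nu]\sim f[\nu]$. We may take its free variables among those of $e$ and $f$.

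### Without the constant 1

Let $\sim_0$ relate all states of a transition system. Let $u\sim_{n+1}v$ if $u$ and $v$ agree on termination and match each other's transitions up to $\sim_n$. These equivalences decrease and contain $\sim$. Under infinite branching, even their intersection may be larger than $\sim$. The next lemma needs no bound on branching.

**Lemma 6.1.** If every repetition-free path in a transition system has at most $L$ states, then $\sim$ equals $\sim_N$ for $N=3^L$.

*Proof.* Say that a pair *splits at* $j$ if it lies in $\sim_j$ but not in $\sim_{j+1}$. If a pair splits at $j\ge1$, some transition is matched up to $\sim_{j-1}$ but not up to $\sim_j$. So the two states have successors that split at $j-1$.

Suppose that some pair splits at $n$. We construct finite sets $F_n\subseteq\dots\subseteq F_0$ such that $F_j$ contains a pair that splits at $j$. Each member $x$ has a rank $\rho(x)\ge0$ such that a repetition-free path of $L-\rho(x)$ states inside the set ends in $x$. If a successor of $x$ is not yet in the set, it extends this path. In that case $\rho(x)\ge1$, and the successor can be added with rank $\rho(x)-1$.

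Define the weight
$$W_j(F)=\sum_{C\in F/\sim_j}3^{\min\{\rho(x)\,:\,x\in C\}}.$$
Let $F_n$ consist of the given pair, both with rank $L-1$. Then $W_{n+1}(F_n)=2\cdot3^{L-1}$.

For $j\ge1$, take a pair in $F_j$ that splits at $j$. Replace each of its states by one of least rank in its $\sim_{j+1}$-class within $F_j$. The new pair $x,y$ still splits at $j$. Say $r=\rho(x)\ge\rho(y)$. The two classes merge under $\sim_j$, so
$$W_j(F_j)\le W_{j+1}(F_j)-3^r.$$
Obtain $F_{j-1}$ by adding successors of $x$ and $y$ that split at $j-1$. At most two states are new, each of rank at most $r-1$, and none is new if $r=0$. Hence $W_j(F_{j-1})\le W_{j+1}(F_j)-1$.

Weights are positive, so $n<2\cdot3^{L-1}$. Thus no pair splits at $N$. This means that $\sim_N$ is a bisimulation. ∎

For 1-free data expressions define
$$\ell(0)=1,\qquad\ell(a(\bar t))=2,\qquad\ell(e+f)=1+\max(\ell(e),\ell(f)),\qquad\ell(\textstyle\sum_{\bar x:\varphi}e)=1+\ell(e),$$
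$$\ell(e\cdot f)=\ell(e)+\ell(f),\qquad\ell(e^{\circledast}f)=2\ell(e)+\ell(f)+1.$$

**Lemma 6.2.** If $e$ is 1-free, every repetition-free path that starts at $e[\nu]$ or at one of its derivatives has at most $\ell(e)$ states.

*Proof.* We use induction on $e$ and suppress valuations. The base cases are clear. In a sum, the path lies among the derivatives of one summand after its first state.

The only terminating state is $1$. So in $e\cdot f$, the path follows a repetition-free path of $e$ and then one of $f$.

In $h=e^{\circledast}f$, a path can leave or restart the body only through $h$, which it visits at most once. Before that visit it follows a path of $e$. After it, it follows a path of $e$ or a path of $f$. ∎

**Proposition 6.3.** Bisimilarity of 1-free data expressions is definable in every structure. The formula $\beta_{e,f}$ is computable from $e$ and $f$ and does not depend on the structure.

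*Proof.* By Lemma 2.7 and recursion on $n$, one computes a formula for $e[\nu]\sim_nf[\nu]$. By Lemmas 6.1 and 6.2, it suffices to take $n=3^{\max(\ell(e),\ell(f))}$. ∎

### With the constant 1

A terminating state in a loop body can restart the loop without visiting its head, so Lemma 6.2 fails. This lets a single star compute arbitrary greatest fixed points.

A *positive system* is a finite list of equivalences $X_i(\bar x_i)\Leftrightarrow\theta_i(\bar x_i)$, where the $\theta_i$ are first-order and contain the relation variables $X_j$ only positively. Call $\mathfrak D$ *expressive* if the greatest solution of every positive system is first-order definable in it.

Finite structures are expressive. So are an infinite set with equality and $(\mathbb Q,<)$. In each case there are only finitely many definable relations of each arity, so fixed-point iteration stops at a finite stage. A structure that names all of its relations is expressive too.

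**Proposition 6.4.** Bisimilarity of all data expressions is definable in $\mathfrak D$ if and only if $\mathfrak D$ is expressive.

*Proof.* Let $\mathfrak D$ be expressive, and take the finite sets that Lemma 2.7 provides for $e$ and $f$. Introduce a relation variable for each pair of their members, with disjoint tuples of data variables. By the same lemma, the bisimulation conditions form a positive system. Its greatest solution is bisimilarity.

Conversely, take a positive system. We may assume that the $\theta_i$ are built by $\wedge,\vee,\forall,\exists$ from atoms $X_j(\bar t)$ and formulas without relation variables. For each of these subformulas $\psi$, with free variables $\bar z$, define $u_\psi$ as follows. The action names $c,b_j,b_\psi$ are distinct.

| $\psi$ | $u_\psi$ |
|---|---|
| without relation variables | $1+\sum_{:\neg\psi}c$ |
| $X_j(\bar t)$ | $1+b_j(\bar t)$ |
| $\psi_1\wedge\psi_2$ | $u_{\psi_1}+u_{\psi_2}$ |
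| $\forall y\,\psi_1$ | $\sum_yu_{\psi_1}$ |
| $\psi_1\vee\psi_2$ or $\exists y\,\psi_1$ | $1+b_\psi(\bar z)$ |

Let $k=f^{\circledast}1$, where $f$ is the sum of the following expressions:

- $\sum_{\bar x_i}b_i(\bar x_i)\cdot u_{\theta_i}$ for each $i$;
- $\sum_{\bar z}\big(b_\psi(\bar z)\cdot u_{\psi_1}+b_\psi(\bar z)\cdot u_{\psi_2}\big)$ for each $\psi=\psi_1\vee\psi_2$;
- $\sum_{\bar z,y}b_\psi(\bar z)\cdot u_{\psi_1}$ for each $\psi=\exists y\,\psi_1$.

Each instance $u$ of a $u_\psi$ terminates, and all its transitions lead to $1$. Therefore
$$uk\sim k\iff\text{for each }u\xrightarrow{b}1\text{ there is }f\xrightarrow{b}u'\text{ with }u'k\sim k.\tag{6.1}$$

Let $Z_i$ be the set of values of $\bar x_i$ at which $u_{\theta_i}k\sim k$. By (6.1) and induction on $\psi$, we have $u_\psi[\nu]k\sim k$ exactly if $\psi$ holds under $\nu$ with $X_i=Z_i$. So $(Z_i)$ is a solution of the system.

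Let $(G_i)$ be any solution. Call $u_\psi[\nu]$ *true* if $\psi$ holds under $\nu$ with $X_i=G_i$. By induction on $\psi$, for each transition $u\xrightarrow{b}1$ of a true $u$ there is $f\xrightarrow{b}u'$ with $u'$ true. Hence the pairs $(uk,k)$ and $(k,uk)$ for true $u$, together with the identity, form a bisimulation. This gives $G_i\subseteq Z_i$.

So $(Z_i)$ is the greatest solution, and it is definable if bisimilarity is. ∎

## 7 From infinitary to finite derivations

Rule S2 has infinitely many premises, whereas D2 needs one derivation that works for all values. We bridge this gap in a saturated structure.

We use the standard fact [3] that every structure has an *$\omega$-saturated* elementary extension. In such an extension, if a definable set of tuples is covered by definable sets, all with parameters from one finite set, then finitely many of them cover it.

**Proposition 7.1.** If bisimilarity of 1-free data expressions is definable in $\mathfrak D$, then $\mathsf{BBP}(\mathfrak D)$ derives $\beta_{e,f}\vdash e=f$ for all 1-free $e,f$. The same holds for all data expressions and $\mathsf{Mil}(\mathfrak D)$.

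*Proof.* Let $\mathfrak M$ be an $\omega$-saturated elementary extension of $\mathfrak D$. For each element $c$ of $\mathfrak M$, add a variable $\underline c$, called a *parameter*, whose value in $\mathfrak M$ is fixed as $c$. Derivations treat parameters as ordinary variables. Since derivations are finite, the additional variables can be renamed away. A formula or data expression is *closed* if all its free variables are parameters.

We regard closed data expressions as well-founded terms in the sense of Definition 2.1. An action $a(\bar t)$ is labelled by $a$ and the values of $\bar t$. The summands of $\sum_{\bar x:\varphi}e$ are the $e[\underline{\bar c}/\bar x]$ with $\mathfrak M\models\varphi(\bar c)$. This determines termination, transitions, height and properness, and Lemma 2.7 describes the transitions and steps. For closed $e,f$ define
$$e\sim f\iff\mathfrak M\models\beta_{e,f},$$
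$$e\equiv f\iff\psi\vdash e=f\text{ is derivable for some closed }\psi\text{ true in }\mathfrak M.$$
We do not assume that this $\sim$ is the largest bisimulation over $\mathfrak M$. Instead, we verify everything that Sections 4 and 5 use.

*Step 1: compactness.* Let $e,f,\varphi$ have free variables among $\bar x$ and a finite set $P$ of parameters. Suppose that $e[\underline{\bar c}/\bar x]\equiv f[\underline{\bar c}/\bar x]$ whenever $\mathfrak M\models\varphi(\bar c)$. We claim that $\chi\wedge\varphi\vdash e=f$ is derivable for some true $\chi$ with free variables in $P$.

For each such $\bar c$, take a true hypothesis $\psi$ under which the instance is derivable. By D4 and D5 we derive $\psi\wedge\bar x=\underline{\bar c}\vdash e=f$. Use D6 to quantify all parameters outside $P$. This gives a derivable sequent $\psi_{\bar c}(\bar x)\vdash e=f$ whose hypothesis has parameters in $P$ and is satisfied by $\bar c$.

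By saturation, finitely many of these hypotheses, say $\psi_1,\dots,\psi_n$, cover $\varphi$. Take $\chi=\forall\bar x\,(\varphi\Rightarrow\bigvee_i\psi_i)$ and apply D5.

*Step 2: $\equiv$ obeys Definition 2.3.* For rules with finitely many premises, conjoin the hypotheses using D5. For RSP, also conjoin the true formula $\neg\tau_f$. The laws S1 and S3 follow from D1 and D3. The rule S2 follows from Step 1 and D2. Actions with the same label are provably equal by D4.

*Step 3: the constructions yield data expressions.* By Lemma 2.7, $e^\flat$ and $\hat e$ are finite sums of expressions $\sum_{\bar y:\varphi}a(\bar t)u$.

Every selection that we have used is by a Boolean combination of sets of the form $[p]$, since $B(f,q)=[\hat fq]$. The condition $\langle a(\bar t),v\rangle\in[p]$ is expressed by the disjunction of the formulas
$$\exists\bar z\,(\psi\wedge\bar t=\bar s\wedge\beta_{v,u})$$
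over the symbolic transitions $(\bar z,\psi,a(\bar s),u)$ of $p$ with action name $a$. So a selection is obtained by strengthening the formulas in $e^\flat$. This works equally for expressions with free variables.

The operations $\pi$ and $\gamma$, and the passage to a proper expression, are structural recursions. They use only the operations above and case distinctions on definable conditions. Write each case distinction as a sum of two guarded alternatives. Exactly one is present at each valuation, and wrapping it in this way changes neither transitions, termination, height nor provable equality.

At a sum $\sum_{\bar x:\varphi}e$, carry out the recursion once on the open expression $e$. The instances of the result obey the defining clauses. In the 1-free reading, where $\pi$ is the identity, all results are 1-free.

Given Steps 2 and 3, the proofs of Lemma 2.4(c)–(e), and of the claims about derivatives in (b), apply unchanged.

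*Step 4: the facts about $\sim$ transfer.* Sections 4 and 5 construct no bisimulation. They use only the following facts, and consequences obtained by induction on finite paths:

- $\sim$ is an equivalence that satisfies (2.1);
- $\sim$ is a congruence for $+$, $\cdot$ and $\circledast$, and is closed under RSP;
- Proposition 3.4;
- $\equiv$ is contained in $\sim$.

Fix the expressions involved in one of the first three facts. By Lemma 2.7 and Step 3, the fact becomes a first-order statement about their free variables. Quantification over transitions, steps and derivatives becomes quantification over finitely many tuples of data, and properness is expressed with the formulas $\tau$. The compatibility of the formulas $\beta$ with substitution is also such a statement.

These statements hold in $\mathfrak D$ under all valuations, by Sections 2 and 3. Hence they hold in $\mathfrak M$.

For the last fact, let $\psi\vdash e=f$ be derivable. By soundness, $\psi\Rightarrow\beta_{e,f}$ is valid in $\mathfrak D$, and hence in $\mathfrak M$.

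*Step 5: conclusion.* The proof of Proposition 5.8 now applies to closed data expressions. With Lemma 2.4(e), it shows that $\sim$ is contained in $\equiv$.

Let $e,f$ contain no parameters. Apply Step 1 with $\varphi=\beta_{e,f}$ and $P=\varnothing$. We obtain $\chi\wedge\beta_{e,f}\vdash e=f$ for a sentence $\chi$ that is true in $\mathfrak M$, and therefore in $\mathfrak D$. The rule D5 removes $\chi$. ∎

## 8 The completeness results, and conclusion

**Theorem 8.1.** For every regular infinite cardinal $\kappa$, the system $\mathsf{Mil}_\infty$ is sound and complete for bisimilarity of star expressions with sums of fewer than $\kappa$ summands. The same holds for $\mathsf{BBP}_\infty$ and 1-free expressions.

*Proof.* Combine Lemma 2.4(a) and (e) with Proposition 5.8. ∎

**Theorem 8.2.** For every first-order structure $\mathfrak D$, the system $\mathsf{BBP}(\mathfrak D)$ derives exactly the valid sequents between 1-free data expressions. If the theory of $\mathfrak D$ is decidable, then so is validity of these sequents.

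*Proof.* By Proposition 6.3, $\varphi\vdash e=f$ is valid exactly if the computable formula $\varphi\Rightarrow\beta_{e,f}$ is valid in $\mathfrak D$. In that case Proposition 7.1 and D5 give a derivation. ∎

The natural next statement is that Theorem 8.2 holds with the constant 1. It does not.

**Theorem 8.3.**

- (a) If $\mathfrak D$ is expressive, then $\mathsf{Mil}(\mathfrak D)$ derives exactly the valid sequents.
- (b) A structure $\mathfrak D$ is expressive if and only if, for all $e,f$, the system $\mathsf{Mil}(\mathfrak D)$ derives a sequent $\varphi\vdash e=f$ whose hypothesis holds under every valuation that makes $e$ and $f$ bisimilar.
- (c) Over Presburger arithmetic $(\mathbb N,0,1,+)$, the valid sequents are not recursively enumerable, even for star height one. Hence no sound system with recursively enumerable theorems is complete there. In particular, $\mathsf{Mil}(\mathfrak D)$ is not.

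*Proof.* Propositions 6.4 and 7.1 give (a) and the forward direction of (b). For the converse, soundness shows that the hypothesis $\varphi$ defines bisimilarity of $e$ and $f$, so Proposition 6.4 applies.

For (c), the step relation $R$ of a deterministic two-counter machine is definable in Presburger arithmetic. The greatest solution of
$$X(\bar x)\Leftrightarrow\theta,\qquad\theta=\exists\bar y\,(R(\bar x,\bar y)\wedge X(\bar y)),$$
is the set of configurations from which the machine does not halt. Construct $u_\theta$ and $k$ as in Proposition 6.4, and let $\bar n$ be the initial configuration. The sequent $\bar x=\bar n\vdash u_\theta\cdot k=k$ is valid exactly if the machine does not halt. This property of machines is not recursively enumerable [17].

The theorems of $\mathsf{Mil}(\mathfrak D)$ are recursively enumerable, because Presburger arithmetic is decidable. ∎

Milner's rule in one unknown thus remains sufficient when finiteness of the process graph is given up. The restriction to 1-free expressions in [8] can be removed for finite processes [7], and by Theorem 8.1 also for infinitary derivations. For finite derivations over arbitrary data it cannot be removed.

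Theorem 8.3(b) characterizes when the exact condition for bisimilarity is always derivable. We have not characterized the structures over which $\mathsf{Mil}(\mathfrak D)$ is complete in the weaker sense of deriving all valid sequents.

## A Appendix: proofs for Section 2

These arguments adapt standard ones for finite expressions [1, 8, 16].

The transition rules give the following descriptions. The expressions $1$ and $a$ are normed. A sum is normed exactly if some summand is, a product exactly if both factors are, and $e^{\circledast}f$ exactly if $f$ is. The steps are:

- for $1$, none, and for $a$, only $(a,1)$;
- for a sum, the steps of its summands;
- for $e\cdot f$, the pairs $(a,uf)$ for steps $(a,u)$ of $e$, and also the steps of $f$ if $e$ is normed;
- for $h=e^{\circledast}f$, the pairs $(a,uh)$ for steps $(a,u)$ of $e$, and the steps of $f$.

### Proof of Lemma 2.4

(a) Each relation below is to be joined with $\sim$.

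Congruence for sums and closure under S2 follow from (2.1). For products with $f\sim f'$, use the pairs $(uf,u'f')$ with $u\sim u'$. For iterations $h,h'$ with bisimilar arguments, use the pairs $(uh,u'h')$ with $u\sim u'$.

In all but three axioms, both sides have the same transitions and termination. For associativity of the product, BKS2, and $(1+e)^{\circledast}f=e^{\circledast}f$, use respectively the pairs
$$\big((uf)g,\ u(f\cdot g)\big),\qquad\big((u(e^{\circledast}f))g,\ u(e^{\circledast}(f\cdot g))\big),\qquad\big(u((1+e)^{\circledast}f),\ u(e^{\circledast}f)\big),$$
where $u$ is arbitrary.

For RSP, let $e\sim f\cdot e+g$ with $f\not\downarrow$, and let $h=f^{\circledast}g$. Use the pairs $(v,uh)$ with $v\sim ue$. The set $[ue]$ consists of the moves $\langle a,u'e\rangle$ for $u\xrightarrow{a}u'$ and, if $u{\downarrow}$, of $[g]$ and the moves $\langle a,f'e\rangle$ for $f\xrightarrow{a}f'$. The transitions and termination of $uh$ have the same description, with $h$ in place of $e$.

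(b) The bound follows by induction from the description of steps and the regularity of $\kappa$. The same description shows that a derivative is $1$ or a finite product of subexpressions of $e$.

(c) We use induction on $e$. The cases $1$ and $a$ are trivial, and a sum is the least upper bound of its summands. For the other cases, the induction hypothesis gives $e\equiv e^\flat$ if $e\not\downarrow$, and $e\equiv1+e^\flat$ if $e{\downarrow}$. By distributivity and associativity, $e^\flat k$ is the least upper bound of the $a(uk)$ with $e\xrightarrow{a}u$.

The product $e\cdot f$ is provably $e^\flat f$ or $e^\flat f+f$, respectively. For $h=e^{\circledast}f$ we get $h\equiv(e^\flat)^{\circledast}f$, so $h\equiv e^\flat h+f$ by BKS1. In both cases, conclude with the induction hypothesis for $f$.

(d) We use induction on $e$. For sums use distributivity, and for iterations use BKS2. Let $e=e_1\cdot e_2$. If $e_2$ is not normed, then $ek\equiv e_1(e_2k)\equiv e$. If $e_1$ is not normed, then both $ek$ and $e$ are provably equal to $e_1$.

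(e) Recursively replace each $e^{\circledast}f$ by $(e^\flat)^{\circledast}f$, after treating $e$ and $f$. This preserves provable equality, as shown in (c). The result is proper by (b). ∎

### Proof of Lemma 2.7

Choose all bound variables distinct from each other and from the free variables. The recursive descriptions of termination and normedness translate into formulas, with $\exists\bar x\,(\varphi\wedge\cdots)$ at a sum $\sum_{\bar x:\varphi}$.

Both lists are empty for $0$ and $1$. For $a(\bar t)$, both consist of one entry, with no bound variables, formula $\top$ and target $1$. For $e+f$, join the lists. For $\sum_{\bar x:\varphi}e$, add $\bar x$ to the variables and $\varphi$ to the formula of each entry.

For $e\cdot f$, replace each target $u$ in the list of $e$ by $uf$. Then add the entries of $f$, guarded by termination of $e$ for transitions, and by normedness of $e$ for steps. For $h=e^{\circledast}f$, replace each target $u$ in the list of $e$ by $uh$, and add the entries of $f$. Correctness follows from Definition 2.2 and the description of steps above.

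Finally, take the set consisting of $e$ and the targets of its symbolic steps. By induction along the same clauses, the target of a symbolic transition of a member is the target of a symbolic step of $e$, up to renaming variables that are bound in $e$. ∎
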